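\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{\scshape Theorem}[section]
\newtheorem{lemma}[theorem]{\scshape Lemma}
\newtheorem{cor}[theorem]{\scshape Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\scshape Remark}
\newtheorem{example}[theorem]{\scshape Example}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}

\newcommand{\ab}{\mathsf{ab}}
\newcommand{\DP}{\mathcal{DP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title[Group equations with abelian predicates: a short proof]{A short proof of undecidability for group equations with abelian predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciobanu and Garreta proved that the problem of solving equations with abelian predicates is undecidable in non-abelian right-angled Artin groups, and in hyperbolic groups with first Betti number at least two. We give one short proof of both theorems.

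Each of these groups maps onto $\Z^2$ in such a way that commuting elements have linearly dependent images. A commutation equation therefore forces a $2\times 2$ determinant to vanish, and this suffices to encode Hilbert's 10th problem. No centraliser has to be computed. The argument applies to every finitely generated group with a quotient that maps onto $\Z^2$ but does not contain $\Z^2$, and also to trace monoids.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Diophantine Problem} $\DP(G)$ asks whether a given finite system of equations has a solution in the group or monoid $G$. It is decidable in right-angled Artin groups \cite{DM} and in hyperbolic groups \cite{DG}, but counting conditions on the solutions can destroy decidability. For free monoids, B\"uchi and Senger \cite{BS} showed that this happens when one may compare the numbers of occurrences of each letter, and a recent preprint \cite{Gambhir} shows it for comparisons of lengths.

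The analogue of letter counting in a group is to impose equations in the abelianisation. These are called \emph{abelian predicates} or \emph{abelianisation constraints}, and the resulting problem is written $\DP(G,\ab)$. Its systematic study was begun by Ciobanu and Garreta \cite{CG}, whose two undecidability theorems we reprove here.

\begin{thmletter}[Theorem \ref{thm:raag}]\label{A}
The problem $\DP(G,\ab)$ is undecidable for every non-abelian right-angled Artin group $G$.
\end{thmletter}

\begin{thmletter}[Theorem \ref{thm:hyp}]\label{B}
The problem $\DP(G,\ab)$ is undecidable for every hyperbolic group $G$ whose abelianisation has torsion-free rank at least $2$.
\end{thmletter}

Both are special cases of the following criterion, which to our knowledge is new.

\begin{thmletter}[Theorem \ref{thm:quotient}]\label{C}
If a finitely generated group $G$ has a quotient that maps onto $\Z^2$ and contains no subgroup isomorphic to $\Z^2$, then $\DP(G,\ab)$ is undecidable.
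\end{thmletter}

For Theorem \ref{A} the quotient is a free group of rank two, and for Theorem \ref{B} it is $G$ itself. The only results we quote in these proofs are the undecidability of Hilbert's 10th problem and the fact that free groups and hyperbolic groups do not contain $\Z^2$.

As in \cite{CG}, the encoding of multiplication goes back to B\"uchi and Senger: the word $(s^mt)^n$ commutes with $s^mt$, and it contains $mn$ letters $s$ and $n$ letters $t$. In \cite{CG} this device is used to interpret the ring $\Z$ in the group, which requires defining exponent-sum relations by equations and controlling the centralisers involved. For right-angled Artin groups that is done with Servatius' centraliser theorem, weak modules of the defining graph, a diagonal subgroup and an induction over direct factors. For hyperbolic groups it is done with a generating set of infinite-order elements and verbal subgroups of centralisers. Further undecidability results along these lines appear in \cite{EL,GL,CGL}.

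We do not construct an interpretation, because the theorems need only a system in $G$ that is solvable exactly when a given integer system is. To pass from an integer solution to a solution in $G$, it is enough that an element commutes with its powers. To pass back, we apply a homomorphism $G\to\Z^2$ under which commuting elements become parallel vectors. Reading commutation as the vanishing of a determinant is familiar from nilpotent groups, where it underlies work of Mal'cev \cite{Malcev} and of Duchin, Liang and Shapiro \cite{DLS}. Multiplying by means of parallel lines is the classical construction of Descartes and von Staudt. Our contribution is the observation that these ideas make all the structure theory above unnecessary.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:encoding} contains the reduction. Theorems \ref{A} and \ref{B} are deduced in Sections \ref{sec:raag} and \ref{sec:hyp}. Section \ref{sec:conclusions} gives further examples, recalls the decidability results of \cite{CG} for finite abelianisation, and lists two problems.

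\section{Preliminaries}\label{sec:prelim}

All groups are finitely generated. We write $\ab\colon G\to G^{\ab}=G/[G,G]$ for the abelianisation map, and use additive notation in $G^{\ab}$ and $\Z^2$. The \emph{first Betti number} $b_1(G)$ is the torsion-free rank of $G^{\ab}$. Thus $G$ maps onto $\Z^2$ if and only if $b_1(G)\geq 2$.

\smallskip
\noindent\textbf{Right-angled Artin groups (RAAGs).} The RAAG of a finite simple graph $\Gamma$ has one generator for each vertex and one relation $uv=vu$ for each edge $\{u,v\}$. The monoid with the same presentation is the \emph{trace monoid} of $\Gamma$.

\subsection{The Diophantine Problem with abelianisation constraints}

An instance of $\DP(G,\ab)$ is a finite list of \emph{equations} $w=w'$ and \emph{constraints} $\ab(w)=\ab(w')$. Here $w$ and $w'$ are words in variables, generators of $G$ and their inverses. The question is whether the variables can be given values in $G$ that satisfy the whole list. We abbreviate the equation $ww'=w'w$ to $[w,w']=1$.

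\subsection{Hilbert's 10th problem}

An \emph{integer system} is a finite list of equations in unknowns $x_1,\dots,x_n$, each of one of the forms
\[
x_i=1,\qquad x_i+x_j=x_k,\qquad x_ix_j=x_k,
\]
where the indices need not be distinct.

\begin{theorem}[Davis, Putnam, Robinson, Matiyasevich; see \cite{Mat}]\label{thm:H10}
No algorithm decides whether an integer system has a solution in $\Z$. The same holds for solutions in $\N=\{0,1,2,\dots\}$.
\end{theorem}

The usual statement concerns a polynomial equation. To obtain the form above, write the equation as $P=Q$, with both sides built from $1$ and the unknowns by addition and multiplication. Then name every subexpression by an unknown, using the same name for $P$ and $Q$.

\section{Encoding the ring $\Z$ via commuting elements}\label{sec:encoding}

\begin{lemma}\label{lem:main}
Let $\varphi\colon G\to\Z^2$ be a surjective homomorphism such that, for all $g,h\in G$,
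\begin{equation}\label{star}
gh=hg\quad\Longrightarrow\quad\det\bigl(\varphi(g),\varphi(h)\bigr)=0.\tag{$*$}
\end{equation}
Then $\DP(G,\ab)$ is undecidable.
\end{lemma}

\begin{proof}
Fix $s,t\in G$ with $\varphi(s)=(1,0)$ and $\varphi(t)=(0,1)$. Given an integer system $\mathcal S$, we write down an instance $\mathcal S_G$ of $\DP(G,\ab)$. For each unknown $x_i$ take a variable $X_i$ and the equation $[X_i,s]=1$. Then translate the equations of $\mathcal S$ as follows.
\begin{itemize}
\item The equation $x_i=1$ becomes $X_i=s$.
\item The equation $x_i+x_j=x_k$ becomes $X_iX_j=X_k$.
\item The equation $x_ix_j=x_k$ becomes, with three new variables $Y,U,V$,
\begin{gather}
[Y,t]=1,\qquad [U,st]=1,\qquad [V,X_it]=1,\label{comm}\\
\ab(U)=\ab(X_jY),\qquad \ab(V)=\ab(X_kY).\label{constr}
\end{gather}
\end{itemize}
Since $s$ and $t$ are fixed, $\mathcal S_G$ is computable from $\mathcal S$. By Theorem \ref{thm:H10} it suffices to show that $\mathcal S$ has a solution in $\Z$ if and only if $\mathcal S_G$ has a solution in $G$.

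Suppose that the integers $x_1,\dots,x_n$ solve $\mathcal S$. Put $X_i=s^{x_i}$ for all $i$, and for each equation $x_ix_j=x_k$ put
\[
Y=t^{x_j},\qquad U=(st)^{x_j},\qquad V=(s^{x_i}t)^{x_j}.
\]
The commutation equations hold because an element commutes with its powers. The equations of the forms $X_i=s$ and $X_iX_j=X_k$ are clear. Finally, \eqref{constr} holds because $\ab(U)=x_j\,\ab(s)+x_j\,\ab(t)$ and $\ab(V)=x_ix_j\,\ab(s)+x_j\,\ab(t)$.

Conversely, take a solution of $\mathcal S_G$ in $G$. Since $X_i$ commutes with $s$, condition \eqref{star} gives $\varphi(X_i)=(x_i,0)$ for some integer $x_i$. Applying $\varphi$ to the equations $X_i=s$ and $X_iX_j=X_k$ shows that these integers satisfy the linear equations of $\mathcal S$. Now consider an equation $x_ix_j=x_k$ of $\mathcal S$. Since $Y$ commutes with $t$, we have $\varphi(Y)=(0,y)$ for some integer $y$. As $\varphi$ factors through $\ab$, the constraints \eqref{constr} give $\varphi(U)=(x_j,y)$ and $\varphi(V)=(x_k,y)$. Applying \eqref{star} to the last two equations in \eqref{comm}, we get
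\[
\det\begin{pmatrix}x_j&y\\1&1\end{pmatrix}=0,
\qquad
\det\begin{pmatrix}x_k&y\\x_i&1\end{pmatrix}=0.
\]
Hence $y=x_j$ and $x_k=x_iy=x_ix_j$. So $x_1,\dots,x_n$ solve $\mathcal S$.
\end{proof}

\begin{theorem}\label{thm:quotient}
Let $Q$ be a quotient of $G$ that maps onto $\Z^2$ and contains no subgroup isomorphic to $\Z^2$. Then $\DP(G,\ab)$ is undecidable.
\end{theorem}

\begin{proof}
Let $\varphi$ be the composite of surjections $G\to Q\to\Z^2$. If $g,h\in G$ commute, their images in $Q$ generate an abelian group on two generators. This group is not $\Z^2$, so it has rank at most $1$. Hence $\varphi(g)$ and $\varphi(h)$ are linearly dependent, and Lemma \ref{lem:main} applies.
\end{proof}

\section{Partially commutative groups and monoids}\label{sec:raag}

\begin{theorem}\label{thm:raag}
If $G$ is a non-abelian RAAG, then $\DP(G,\ab)$ is undecidable.
\end{theorem}

\begin{proof}
Since $G$ is not abelian, its graph has two distinct non-adjacent vertices $u,v$. Every defining relation involves some vertex other than $u$ and $v$, so killing all other vertices defines a surjection from $G$ onto the free group $F(u,v)$. This group maps onto $\Z^2$, and it does not contain $\Z^2$ because its subgroups are free. Apply Theorem \ref{thm:quotient}.
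\end{proof}

The same proof answers Problem 1 of \cite{CG}, and part of Problem 2. In a trace monoid, $\ab$ records the number of occurrences of each generator, and instances contain no inverses.

\begin{cor}\label{cor:trace}
The problem $\DP(G,\ab)$ is undecidable when $G$ is
\begin{enumerate}
\item a graph product of groups in which two distinct non-adjacent vertex groups have infinite abelianisation, or
\item a non-commutative trace monoid.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Map the two vertex groups onto the two factors of $\Z*\Z$ and kill the others. Theorem \ref{thm:quotient} applies to this free quotient.

(2) Let $s,t$ be distinct non-adjacent vertices, and let $\varphi\colon G\to\N^2$ count their occurrences. This map factors through the homomorphism $G\to F(s,t)$ that deletes all other letters. Commuting elements of a free group lie in a cyclic subgroup, so \eqref{star} holds. The instance $\mathcal S_G$ in the proof of Lemma \ref{lem:main} uses no inverses, and that proof now shows that $\mathcal S_G$ is solvable in $G$ if and only if $\mathcal S$ is solvable in $\N$.
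\end{proof}

\section{Hyperbolic groups with first Betti number $\geq 2$}\label{sec:hyp}

\begin{theorem}\label{thm:hyp}
If $G$ is a hyperbolic group with $b_1(G)\geq 2$, then $\DP(G,\ab)$ is undecidable.
\end{theorem}

\begin{proof}
The group $G$ maps onto $\Z^2$ because $b_1(G)\geq 2$. A hyperbolic group has no subgroup isomorphic to $\Z^2$ \cite[Corollary III.$\Gamma$.3.10]{BH}. Apply Theorem \ref{thm:quotient} with $Q=G$.
\end{proof}

\section{Conclusions and open questions}\label{sec:conclusions}

Condition \eqref{star} is inherited from quotients, so it can often be checked without knowing much about $G$. As an illustration we recover two recent theorems of Ciobanu, Gray and Levine \cite{CGL}.

\begin{example}
Let $G=F\rtimes\Z$, with $F$ free of finite rank, and suppose that $G$ has non-trivial centre $C$ and $b_1(G)\geq 3$. Then $F$ has rank at least $2$, so $C\cap F=1$ and $C$ embeds in $G/F\cong\Z$. Hence $G/C$ contains $F$ with finite index, and $b_1(G/C)\geq b_1(G)-1\geq 2$. By Theorem \ref{thm:quotient}, $\DP(G,\ab)$ is undecidable.
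\end{example}

\begin{example}
Let $H$ be the group of upper unitriangular $3\times3$ integer matrices, and put $\varphi(g)=(g_{12},g_{23})$. Then $(gh)_{13}-(hg)_{13}=\det(\varphi(g),\varphi(h))$, so \eqref{star} holds in $H$. By Lemma \ref{lem:main}, $\DP(G,\ab)$ is undecidable for every group $G$ that maps onto $H$. This includes the first hydra group $\langle a,b,t\mid tat^{-1}=ab,\ tbt^{-1}=b\rangle$, which becomes $H$ when $b$ is made central.
\end{example}

\begin{remark}
It is also proved in \cite{CG} that $\DP(G,\ab)$ is decidable for hyperbolic groups with finite abelianisation and for graph products of finite groups. That argument is already short, and we recall it with no claim of novelty. When $G^{\ab}$ is finite, one lists the finitely many solutions $(\alpha_1,\dots,\alpha_n)$ of the constraints in $G^{\ab}$. For each of them it remains to solve the equations subject to $X_i\in\ab^{-1}(\alpha_i)$. These cosets are \emph{recognisable}, that is, the words representing their elements form regular languages. Equations with recognisable constraints are decidable in graph products of finite groups \cite{DL}. In a hyperbolic group the geodesic words form a regular language, so a recognisable set is the image of a regular language of geodesics, and equations with constraints of this kind are decidable by \cite{DG}.
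\end{remark}

Our reduction needs two independent homomorphisms to $\Z$, and it leaves the following cases of Problems 3 and 2 of \cite{CG} untouched.

\medskip
\noindent\textbf{Problem 1.} For which hyperbolic groups $G$ with $b_1(G)=1$ is $\DP(G,\ab)$ decidable?

\medskip
\noindent\textbf{Problem 2.} What happens for graph products in which the vertex groups with infinite abelianisation are pairwise adjacent? The free product $\Z*(\Z/2\Z)$ is a test case for both problems.

\end{document}
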